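\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Q}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}

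\begin{document}

\title{Parallel Time and Degree Bounds for Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the coordinate ring of a hypersurface of dimension $d$ and degree $n$ over a perfect field, in Noether position. The parallel normalization algorithm of \cite{BDLPSS} treats the strata of the singular locus simultaneously, but runs a sequential loop on each of them. We remove both the strata and the loop. First, we give a closed formula for one linear system whose solution module is the normalization $\overline A$. It follows that, over $\Q$ or a fixed finite field, normalization in fixed dimension takes polylogarithmic parallel time. Second, we show that generators of $\overline A$ require essentially the same degrees as syzygies of polynomial matrices, and we improve the known bounds for these on both sides. For large $n$, the degree required in the worst case is $n^{E}$, where $E$ grows at least like $3^{d/3}$ and at most like the Fibonacci numbers.
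\end{abstract}

\section{Introduction}

Finding the normalization $\overline A$ of a reduced affine algebra $A$ over a perfect field $K$ is a basic task of computer algebra. The general algorithms of \cite{dJ,GLS} enlarge $A$ repeatedly until the criterion of Grauert and Remmert certifies normality. The main result of B\"ohm, Decker, Laplagne, Pfister, Steenpa{\ss}, and Steidel \cite{BDLPSS} expresses $\overline A$ as a sum of independent contributions, one for each stratum of the singular locus. Each contribution is still found by the loop, whose length is studied in \cite{BDS}. For instance, the curve $y^2=x^{2k+1}$ has a single stratum and needs $k$ rounds.

For curves, much faster sequential methods are now available, see \cite{BDLP,PW}. In characteristic $p$, one can use the Frobenius map \cite{LP,SS}. Tan and Zhang \cite{TaZ} write $\overline A$ as an explicit syzygy module for certain trinomials and for general extensions of degree at most five. In characteristic zero, Chistov constructs in polynomial time a model which is nonsingular in codimension one \cite{Ch11}, and he reduces the normalization of such a model to one linear equation in three polynomial unknowns \cite{Ch10}. The best degree bound known to us is due to Trung and Zhu \cite{TrZ}: the normalization of a geometrically integral standard graded algebra of dimension $d\ge3$ and multiplicity $n$ has regularity at most $n^{2^{d-1}}$.

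Our aim is to bound the parallel time of normalization and to identify what limits it. We work with hypersurfaces of dimension $d$ and degree $n$, to which all affine domains reduce by projection. We show that $\overline A$ is the solution module of one linear system of size and degree $n^{O(1)}$, given by a closed formula (Theorem \ref{thm:system}). As a consequence, normalization in fixed dimension belongs to the class NC: it takes polylogarithmic time on polynomially many processors (Theorem \ref{thm:NC}). In characteristic zero, we know of no earlier result of this kind, even for plane curves.

The dependence on $d$ is governed by the degree $\cN(d,n)$ needed to write down generators of $\overline A$. We prove that $\cN$ agrees with the analogous function for syzygies, up to polynomial changes and fifteen variables. For syzygies, the exponent of $n$ is known to grow at least like $2^{d/2}$, by Yap's refinement \cite{Yap} of \cite{MM}. It grows at most like $2^d$ by Hermann \cite{He}, and Lazard \cite{La77,La92} lowered this to $3^{d/2}$. We improve both sides and obtain (Theorem \ref{thm:main})
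\[
n^{3^{d/3-7}}\ \le\ \cN(d,n)\ \le\ (dn)^{O(\gamma^d)},\qquad \gamma=\tfrac{1+\sqrt5}{2},
\]
where the lower bound holds for $d\ge19$ and $n\ge4^d$. Thus doubly exponential growth is unavoidable, and its base lies between $3^{1/3}=1.44\ldots$ and $\gamma=1.61\ldots$. We do not determine the base exactly.

Section \ref{sec:setup} fixes the notation. In Section \ref{sec:system}, we derive the linear system. Section \ref{sec:syz} contains the new bounds for syzygies, and Section \ref{sec:cubic} transfers them to normalization. Running times are discussed in Section \ref{sec:time}.

\section{Hypersurface Rings}\label{sec:setup}

Throughout, $K$ is a perfect field, $R=K[x_1,\dots,x_d]$ with $d\ge1$, and $n\ge2$. Unless stated otherwise, the constants implied by $O(\cdot)$ depend neither on $d$ nor on $K$.

\begin{defn}
A \emph{hypersurface ring of type $(d,n)$} is a ring $A=R[y]/\gen f$, where $f$ has total degree at most $n$, is monic in $y$, and has non--zero discriminant $\Delta\in R$.
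\end{defn}

We write $r=\deg_yf$ and $m=\deg\Delta\le2n^2$. The total ring of fractions $L=\Quot(A)$ is a product of separable extensions of $\Quot(R)$, with trace $\Tr:L\to\Quot(R)$, and $\overline A$ is the integral closure of $R$ in $L$. Recall that $A[1/\Delta]$ is \'etale over $R[1/\Delta]$, and that
\begin{equation}\label{eq:basic}
\Delta\overline A\subseteq A,\qquad \overline A=\bigcap_P\overline A_P,
\end{equation}
where $P$ runs through the primes of height one of $R$. If $m=0$, then $A$ is normal, so we assume $m\ge1$.

\begin{rem}\label{rem:model}
An affine domain of dimension $d$ over $K$ has a separable Noether normalization $R$ and contains a primitive element $y$ of its quotient field over $\Quot(R)$. Hence it has the same normalization as a hypersurface ring. If $K$ is infinite, general linear forms will do for $x_1,\dots,x_d,y$, and $n$ can be taken to be the degree of the variety. Finding this projection is an elimination problem (see \cite{DFGS}), whose cost we do not count.
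\end{rem}

\begin{defn}
Let $\nu(A)$ be the least integer $\nu\ge1$ such that $\overline A$ is generated as an $A$--algebra by quotients of polynomials in $K[x_1,\dots,x_d,y]$ of degree at most $\nu$. We write $\cN(d,n)$ for the supremum of $\nu(A)$ over all hypersurface rings of type $(d,n)$.

For a polynomial matrix $\varphi$, let $\beta(\varphi)$ be the least integer $\beta\ge0$ such that $\Ker\varphi$ is generated by vectors with entries of degree at most $\beta$. We write $\cS(d,n)$ for the supremum of $\beta(\varphi)$ over all matrices over $R$ with at most $n$ rows, at most $n$ columns, and entries of degree at most $n$.
\end{defn}

Homogenizing all entries of $\varphi$ to degree $n$ with a new variable does not decrease $\beta(\varphi)$, since generators of the new kernel dehomogenize to generators of the old one.

\section{Normalization via One Linear System}\label{sec:system}

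We begin with the case $\operatorname{char}K=0$. The idea is that a polynomial in the Euler operator removes the polar part of a Puiseux series, and can be applied without computing the series. This is the viewpoint of Deligne's canonical lattices \cite{De} and of the saturation process of G\'erard and Levelt \cite{GL}.

Choose $c\in K^d$ at which the top degree form of $\Delta$ does not vanish, and put $\partial=\sum_kc_k\,\partial/\partial x_k$. This derivation extends uniquely to $L$. Let $D$ be the squarefree part of $\Delta$. By the choice of $c$, no irreducible factor of $D$ is killed by $\partial$, so $D':=\partial D$ is coprime to $D$. Set
\[
\theta=\frac{D}{D'}\,\partial,\qquad H(s)=\prod_\lambda(s-\lambda),
\]
where $\lambda$ runs through the rational numbers in $[-m,0)$ with denominator at most $r$. Then $\theta D=D$, and $h:=\deg H\le mr^2$. Let $\cU\subseteq L$ consist of $1,y,\dots,y^{r-1}$ and the elements
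\begin{equation}\label{eq:u}
u_{il}=(D')^{2h}\,H(\theta)\Big(\frac{y^i}{D^l}\Big),\qquad 0\le i<r,\quad 0\le l\le m.
\end{equation}

\begin{prop}\label{prop:euler}
Suppose that $\operatorname{char}K=0$. Then:
\begin{enumerate}
\item $\cU\subseteq\overline A$, and $\cU$ generates $\overline A_P$ over $R_P$ for every prime $P$ of height one. In particular, $\overline A=\sum_{u\in\cU}Ru$ if $d=1$.
\item $\overline A=\{a\in L\mid\Tr(aw)\in R\text{ for all }w\in\cU\cup\partial\cU\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $P$, and let $\overline A_P^\vee$ be the dual of the lattice $\overline A_P$ under the trace form. We show that $\cU$ generates $\overline A_P$ and that $\cU\cup\partial\cU$ generates $\overline A_P^\vee$. Since $\overline A_P$ is its own double dual, both statements then follow from \eqref{eq:basic}.

Suppose first that $D\notin P$. The \'etale algebra $A[1/D]$ is stable under $\partial$, so $\theta$ maps $(D')^{-j}A[1/D]$ into $(D')^{-j-2}A[1/D]$. Hence $\cU\cup\partial\cU\subseteq A[1/D]$. As $A_P=\overline A_P=\overline A_P^\vee$ is generated by the $y^i$, we are done.

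Now let $D\in P$, so that $D$ is a uniformizer and $D'$ is a unit of $R_P$. After a linear change of coordinates, $\partial=\partial/\partial x_1$. Then $R_P$ contains $k_0=K(x_2,\dots,x_d)$, and its residue field is finite over $k_0$. By Hensel's lemma, the completion of $R_P$ is $\widehat R=k[[D]]$ with $k$ finite over $k_0$. Put $\widehat A=A\otimes_R\widehat R$ and $\widehat B=\overline A\otimes_R\widehat R$. The ring $\widehat B$ is a product of complete discrete valuation rings \cite[II, \S3]{Se}. Again by Hensel's lemma, each factor has the form $k'[[t]]$, with $k'$ finite over $k$, and $D\in k't^e$ for some $e\le r$.

The derivation $\partial$ extends by continuity and kills $k'$. From $\theta D=D$ we get $\theta t=t/e$. Therefore
\[
H(\theta)\sum_ja_jt^j=\sum_jH(j/e)\,a_jt^j .
\]
Here $H(j/e)=0$ for $-me\le j<0$, and $H(j/e)\ne0$ for $j\ge0$. So $H(\theta)$ maps both $\widehat B$ and $D^{-m}\widehat B$ onto $\widehat B$, and it maps $D\widehat B$ into itself. Since $\Delta$ divides $D^m$, we have $\widehat B\subseteq D^{-m}\widehat A\subseteq D^{-m}\widehat B$. It follows that
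\[
\widehat B=H(\theta)\big(D^{-m}\widehat A\big)
=H(\theta)\Big(\sum_{i,l}k\,\frac{y^i}{D^l}+D\widehat A\Big)
\subseteq\sum_{i,l}\widehat R\,u_{il}+D\widehat B,
\]
and that all $u_{il}$ lie in $\widehat B$. By Nakayama's lemma, $\cU$ generates $\widehat B$.

The ramification is tame, so the trace dual of $k'[[t]]$ is $t^{1-e}k'[[t]]$ by \cite[III, \S6]{Se}. This is the image of $k'[[t]]$ under $\partial=(D'/D)\theta$. Hence $\widehat B^\vee=\partial\widehat B$. By the Leibniz rule,
\[
\widehat B^\vee=\partial\widehat B\subseteq\sum_{u\in\cU}\big(\widehat Ru+\widehat R\,\partial u\big)\subseteq\widehat B^\vee .
\]
Faithful flatness of $\widehat R$ over $R_P$ completes the proof.
\end{proof}

\begin{exmp}
Let $f=(y-g)^2-x^{2k+1}$ with $g\in K[x]$, and put $z=(y-g)/x^k$, so that $z^2=x$. The Grauert--Remmert loop passes through all the rings $K[x,x^{k-i}z]$, $0\le i\le k$. In our approach, $\theta=x\,d/dx$ and $y/x^k=g/x^k+z$. The operator $H(\theta)$ kills the polar part of $g/x^k$, so $u_{1k}\in H(\frac12)z+K[x]$. This element already generates $\overline A=K[z]$ as an $A$--algebra.
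\end{exmp}

If $\operatorname{char}K=p>0$, we use the Frobenius criterion of \cite{LP,SS}, which is turned into a linear system in much the same way in \cite{TrZ}. Let $q$ be the least power of $p$ with $q>rm$. Since $K$ is perfect, there are unique $c_{j\alpha i}\in R$ such that
\begin{equation}\label{eq:frob}
\Delta\,y^{iq}=\sum_{j=0}^{r-1}\ \sum_{\alpha\in\{0,\dots,q-1\}^d}c_{j\alpha i}^{\,q}\,x^\alpha y^j,\qquad 0\le i<r.
\end{equation}
We can now treat all characteristics together:

\begin{thm}\label{thm:system}
Let $A$ be a hypersurface ring of type $(d,n)$. Define a matrix $\Psi$ with columns indexed by $0\le i<r$ by
\[
\Psi_{w,i}=\Tr(wy^i),\ \ w\in\cU\cup\partial\cU,\qquad\text{respectively}\qquad\Psi_{(j,\alpha),i}=c_{j\alpha i},
\]
in characteristic zero, respectively $p$. Then $\Psi$ has entries in $R$ of degree $n^{O(1)}$, and
\[
\overline A=\frac1\Delta\Big\{\sum_iv_iy^i\ \Big|\ v\in R^r,\ \Psi v\equiv0\bmod\Delta\Big\}.
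\]
The equality remains true for a suitable choice of at most $rm$ rows of $\Psi$.
\end{thm}

\begin{proof}
In characteristic zero, the entries lie in $R$ and the equality holds by Proposition \ref{prop:euler} and \eqref{eq:basic}. To bound the degrees, we measure an element of $A$ by the degrees of its coordinates in the basis $y^i$. By Cramer's rule for the Sylvester matrix, $\Delta/f_y$ lies in $A$ and has degree $n^{O(1)}$. Since $\partial y=-(\partial f)/f_y$, the operator $\Delta\partial$ maps $A$ into itself and raises degrees by at most $n^{O(1)}$. Put $g=\Delta D'$ and $\vartheta=g\theta=D\Delta\partial$. For $a\in A$,
\begin{equation}\label{eq:step}
(\theta-\lambda)\frac{a}{g^j}=\frac{g\,\vartheta(a)-ja\,\vartheta(g)-\lambda g^2a}{g^{j+2}} .
\end{equation}
Apply this $h$ times to $y^i/D^l=(g/D)^ly^i/g^l$. We find that each $w\in\cU\cup\partial\cU$ is the quotient of an element of $A$ by an element of $R$, both of degree $n^{O(1)}$. So the polynomials $\Tr(wy^i)$ have degree $n^{O(1)}$ as well.

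In characteristic $p$, an element $a\in L$ is integral iff $\Delta a^q\in A$. Necessity follows from \eqref{eq:basic}. Conversely, let $\omega$ be a normalized valuation of a factor of $L$ lying over a prime of height one of $R$. Then $\omega(\Delta)\le rm<q$, so $\omega(\Delta a^q)\ge0$ forces $\omega(a)\ge0$. For $a=\frac1\Delta\sum_iv_iy^i$, equation \eqref{eq:frob} gives
\[
\Delta a^q=\sum_{j,\alpha}\Big(\frac1\Delta\sum_ic_{j\alpha i}v_i\Big)^qx^\alpha y^j .
\]
The $x^\alpha$ form a basis of $R$ over its subring of $q$th powers, and likewise for $\Quot(R)$. Hence $\Delta a^q\in A$ iff $\Psi v\equiv0\bmod\Delta$. The coordinates of $\Delta y^{iq}$ have degree at most $m+iqn$, so $\deg c_{j\alpha i}\le 1+rn$.

Finally, the congruence can be tested at the primes $P$ of height one containing $\Delta$, of which there are at most $m$. Over each $R_P$, the row module of $\Psi$ is free of rank at most $r$. By Nakayama's lemma, it is generated by at most $r$ of the rows.
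\end{proof}

\section{Degree Bounds for Syzygies}\label{sec:syz}

In this section, $K$ may be any field. We write $\Phi_1=\Phi_2=1$, $\Phi_3=2,\dots$ for the Fibonacci numbers, so that $\Phi_j\le\gamma^j$. For the basic properties of Castelnuovo--Mumford regularity, we refer to \cite[\S20.5]{Eis}.

The usual regularity bounds \cite{CS,CFN} follow the length of $H^0_\m$ through successive hyperplane sections, at the cost of a squaring for each variable. We combine this with two further known ideas. Maximal minors, once divided by their greatest common divisor, control two variables at a time \cite{La77}, and annihilators of local cohomology kill Koszul homology \cite{Sch}. The gain comes from letting the steps of length two overlap.

\begin{thm}\label{thm:fib}
Let $M$ be the cokernel of a graded map $\varphi:F_1\to F_0$ of finite free modules over a polynomial ring in $e\ge2$ variables. Suppose that $F_0$ has rank at most $\rho$ and is generated in degrees $0,\dots,\delta-1$, and that $F_1$ is generated in degrees at most $\delta$. Then
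\[
\reg M<(e^4\rho\delta)^{\Phi_{e-1}} .
\]
\end{thm}

\begin{proof}
We may assume that $K$ is infinite. Call a module \emph{admissible} if it has such a presentation over a polynomial ring $S$ in $k\le e$ variables, with homogeneous maximal ideal $\m$. Admissibility is preserved when we divide by linear forms. Define non--decreasing sequences by $\lambda_0=\rho$, $t_{-1}=t_0=\delta$, $\epsilon_0=0$, $\epsilon_1=e\rho\delta$, and
\[
\lambda_{j+1}=\lambda_jt_j,\qquad\epsilon_{j+2}=e\lambda_{j+1},\qquad t_{j+1}=t_j+e^2\epsilon_{j+1}\qquad(j\ge0).
\]
We prove the following for all admissible modules $M$:
\begin{itemize}
\item[(a$_j$)] If $k>j$, there is a homogeneous ideal $\cc_j$, generated in degrees at most $\epsilon_j$ and with $\dim S/\cc_j\le k-j$, which kills $H^i_\m(M)$ for $i<k-j$.
\item[(b$_j$)] If $k=j$, then $\reg M<t_{j-1}$ and $\dim_KH^0_\m(M)\le\lambda_j$.
\end{itemize}
Both are clear for $j=0$, with $\cc_0=0$. Let $j<e$, and assume (a$_j$) and (b$_j$). We deduce (b$_{j+1}$) and (a$_{j+2}$), and for $j=0$ also (a$_1$).

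We first note a consequence of (b$_j$). Let $M'$ be admissible in $j+1$ variables, and let $x$ be a linear form such that $0:_{M'}x$ has finite length. Then $x$ is a non--zerodivisor on $M'/M''$, where $M''=H^0_\m(M')$, so $M''/xM''$ embeds into $H^0_\m(M'/xM')$. Hence
\begin{equation}\label{eq:colon}
\dim_K(0:_{M'}x)=\dim_KM''/xM''\le\lambda_j .
\end{equation}

Now let $M$ be admissible with $k>j$. In general coordinates, $\mathbf x=(x_{j+1},\dots,x_k)$ is a filter--regular sequence on $M$, and $S/\cc_j$ is finite over $S'=K[\mathbf x]$. Put $\n=\gen{\mathbf x}\subseteq S'$ and $\overline S=S/\n S$, and consider the Koszul homology
\[
T=H_1(\mathbf x;M)=\Tor_1^S(M,\overline S)=\Tor_1^{S'}(M,K).
\]

\emph{Step 1: $T$ vanishes in degrees above $t_j$.} This is clear for $j=0$, so let $j\ge1$. The $\overline S$--module $T$ is a quotient of $\Ker(\varphi\otimes\overline S)$. By (b$_j$), it is generated in degrees at most $t_{j-1}+1$.

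Consider the two spectral sequences of the tensor product of the Koszul complex of $\mathbf x$ on $M$ with the \v Cech complex of $\m$. Since $H_i(\mathbf x;M)$ has finite length for $i\ge1$, the first one identifies $T$ with the cohomology in degree $-1$. The second one then filters $T$ by subquotients of the modules $H_{i+1}(\mathbf x;H^i_\m(M))$, $0\le i<k-j$. So $\cc_j^{\,e}$ kills $T$.

As $\overline S/\cc_j\overline S$ has finite length, $\cc_j\overline S$ contains a regular sequence of $j$ forms of degree $\epsilon_j$. Their $e$th powers kill $T$, and they generate an ideal containing all forms of degree $je\epsilon_j$. Hence $T$ vanishes in degrees above $t_{j-1}+je\epsilon_j\le t_j$.

\emph{Step 2: Proof of {\rm(b$_{j+1}$)}.} Let $k=j+1$ and $x=x_k$. Then $T=(0:_Mx)(-1)$. Since $x$ kills the top degree part of $H^0_\m(M)$, Step 1 shows that $H^0_\m(M)$ lives in degrees $0,\dots,t_j-1$. Therefore
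\[
\reg M\le\max\{t_j-1,\ \reg M/xM\}<t_j .
\]
Moreover, $x^{t_j}$ kills $H^0_\m(M)$, so this module has length at most $t_j\lambda_j=\lambda_{j+1}$ by \eqref{eq:colon}.

\emph{Step 3: Proof of {\rm(a$_{j+2}$)}.} Let again $k>j$ be arbitrary, and take a minimal graded free presentation $\psi:G_1\to G_0$ of $M$ as an $S'$--module. The rank of $G_0$ may be infinite, but $G_1\cong T\otimes_KS'$ has finite rank. So $\psi$ has finitely many non--zero entries, and these have degrees between $1$ and $t_j$.

Let $\alpha$ be the rank of $\psi$, and restrict $\psi$ to a line $\Spec K[x]$ through the origin on which the rank is still $\alpha$. The cokernel $M'$ of the restriction is admissible in $j+1$ variables. As a $K[x]$--module, it is the direct sum of a free module and $\alpha$ non--zero cyclic modules killed by a power of $x$. Thus \eqref{eq:colon} gives $\alpha\le\lambda_j$.

Choose $\alpha$ independent rows of $\psi$. Let $q_J\in S'$ be the maximal minors of this submatrix, divided by their greatest common divisor; here $J$ runs through the sets of $\alpha$ columns, and $q_\emptyset=1$ if $\alpha=0$. The $q_J$ are forms of degree at most $\lambda_jt_j=\lambda_{j+1}$ without a common factor. If $q_J\ne0$, the columns in $J$ span a free submodule $I_J$ of the image $I$ of $\psi$, and $q_JI\subseteq I_J$ by Cramer's rule. So multiplication by $q_J$ on $I$ factors through a free module, and $q_J$ kills $H^i_\n(I)$ for $i<k-j$. By the exact sequence $0\to I\to G_0\to M\to0$, it kills $H^i_\n(M)$ for $i\le k-j-2$. The spectral sequence $H^a_\m(H^b_\n(M))\Rightarrow H^{a+b}_\m(M)$ now shows that $q_J^e$ kills $H^i_\m(M)$ for $i\le k-j-2$.

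Let $\cc_{j+2}$ be generated by $\cc_j$ and the $q_J^e$. Then $S/\cc_{j+2}$ is finite over $S'/\gen{q_J^e}_J$, so its dimension is at most $k-j-2$. This proves (a$_{j+2}$). For $j=0$, the same ideal proves (a$_1$), since $\epsilon_1=\epsilon_2$.

\emph{Step 4: The recursion.} For $1\le j<e$, we have $t_j=\delta+e^2(\epsilon_1+\dots+\epsilon_j)\le e^3\epsilon_j$. Thus $t_1\le e^4\lambda_1$, and $t_j\le e^4\lambda_{j-1}$ for $2\le j<e$. With $N=e^4\lambda_1=e^4\rho\delta$, induction gives $e^4\lambda_j\le N^{\Phi_{j+1}}$ and $t_j\le N^{\Phi_j}$ for $1\le j<e$. The theorem follows from (b$_e$).
\end{proof}

\begin{cor}\label{cor:upper}
We have $\cS(d,n)\le\big((d+1)^4n^2\big)^{\Phi_d}$.
\end{cor}

\begin{proof}
Homogenize, and apply the theorem with $e=d+1$ and $\rho=\delta=n$. The kernel is generated in degrees at most $\max\{n,\reg M+2\}$, and the entries of a kernel element of degree $i$ have degree $i-n$.
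\end{proof}

\begin{rem}
For an ideal generated by forms of degree at most $\delta$ in $e$ variables, the theorem bounds the regularity by $(e^4\delta)^{\Phi_{e-1}}$. The bound in \cite{CS} is $(2\delta)^{2^{e-2}}$.
\end{rem}

We turn to the lower bound. It follows the counting scheme of Mayr and Meyer \cite{MM}, in which Yap \cite{Yap} spends two variables on each squaring of the degree. We spend three variables on each cubing.

For $E\ge1$, an \emph{$E$--system} over a polynomial ring $S$ is a finite module presentation whose relations have the form
\[
a\mu^Eg=a'\mu'^Eg'.
\]
Here $g,g'$ are generators, possibly equal, $a,a'$ are monomials of degree at most $1$, and $\mu,\mu'$ are coprime monomials of degree at most $2$.

\begin{lem}\label{lem:cube}
Let $M$ be given by an $E^3$--system over $S$ with $s$ relations. Grade $S[b_1,b_2,b_3]$ by the degree in the $b_i$. Then there is an $E$--system over this ring, with $s$ additional generators and $4s$ relations, which defines a graded module $M'$ such that the old generators span a copy of $M$ in $M'_0$.
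\end{lem}

\begin{proof}
Replace each relation $a\mu^{E^3}g=a'\mu'^{E^3}g'$ by a new generator $w$ of degree $-2E$ and the four relations
\[
b_1\mu^Ew=b_2\mu'^Ew,\quad b_1b_2^Ew=b_3b_1^Ew,\quad ag=(b_1^2)^Ew,\quad a'g'=(b_1b_3)^Ew.
\]
Let $G$ be the cyclic module defined by the first two, and consider the elements $w_1=b_1^{2E}w$ and $w_2=b_1^Eb_3^Ew$ of $G_0$. In $G$, we have
\[
\mu^{E^2}b_1^{E+1}w=\mu'^{E^2}b_1b_2^Ew=\mu'^{E^2}b_3b_1^Ew .
\]
So $b_1^Ew$ is killed by $b_1\mu^{E^2}-b_3\mu'^{E^2}$, and hence by its multiple $b_1^E\mu^{E^3}-b_3^E\mu'^{E^3}$. That is, $\mu^{E^3}w_1=\mu'^{E^3}w_2$. In particular, the old relation holds in $M'$.

Conversely, the substitution $w,b_1\mapsto1$, $b_2\mapsto(\mu/\mu')^E$, $b_3\mapsto(\mu/\mu')^{E^2}$ defines an $S$--linear map $G\to\Quot(S)$. It sends $w_1$ to $1$ and $w_2$ to $(\mu/\mu')^{E^3}$. Since $\mu$ and $\mu'$ are coprime, $cw_1=c'w_2$ with $c,c'\in S$ implies that $(c,c')$ is a multiple of $(\mu^{E^3},\mu'^{E^3})$.

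Now let $v$ be an $S$--linear combination of old generators which vanishes in $M'_0$. In the direct sum of the free $S$--module on the old generators and the $s$ modules $G_0$, the element $v$ is a sum of terms $c(ag-w_1)-c'(a'g'-w_2)$, one for each old relation. Comparing components gives $cw_1=c'w_2$ for each term. So $v$ is a combination of the old relations.
\end{proof}

\begin{thm}\label{thm:lower}
Let $k=\lfloor(d-1)/3\rfloor\ge1$ and $n>4^k$. Then $\cS(d,n)\ge(n/3)^{3^k}$.
\end{thm}

\begin{proof}
Put $E=\lfloor(n-1)/2\rfloor\ge n/3$. Start from one generator $g$ over $K[z]$ with the relation $z^{E^{3^k}}g=g$, and apply the lemma $k$ times. We obtain an $E$--system in $3k+1\le d$ variables with at most $4^k$ generators and $4^k$ relations. Its coefficients have degree at most $2E+1\le n$. Let $\varphi$ be its relation matrix, extended by the column corresponding to $g$.

The annihilator of $g$ is a projection of $\Ker\varphi$, so it is generated in degrees at most $\beta(\varphi)$. After each application of the lemma, the annihilator is homogeneous in the new variables, and its part of degree zero is the previous annihilator. Setting all variables except $z$ to zero therefore maps it onto $\langle z^{E^{3^k}}-1\rangle$. Hence $\beta(\varphi)\ge E^{3^k}$.
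\end{proof}

\section{Syzygies via Normalization}\label{sec:cubic}

Theorem \ref{thm:system} reduces normalization to syzygies. In this section, we go in the opposite direction. A related construction of Chistov \cite{Ch08} gives a doubly exponential lower bound for generators of prime ideals. We first pass to three polynomials, using a device of Burch \cite{Bu}.

\begin{lem}\label{lem:three}
Let $\varphi$ be an $n\times n$ matrix over $R$ with entries of degree at most $n$. Then there are forms $a_1,a_2,a_3$ of degree $\delta=3n-2$ in $d+5$ variables, with $a_1,a_2$ coprime, such that $\beta(\varphi)\le\beta(a_1,a_2,a_3)$.
\end{lem}

\begin{proof}
Homogenize the entries $\varphi_{ij}$, $0\le i,j<n$, to degree $n$ with a variable $x_0$. With four further variables, put
\[
a_1=u_1^\delta,\qquad a_2=u_2^\delta,\qquad a_3=\sum_{i,j}\varphi_{ij}\,w_1^iw_2^{n-1-i}u_1^ju_2^{n-1-j}.
\]
The ideal $J=\gen{a_1,a_2}:a_3$ is a projection of $\Ker(a_1,a_2,a_3)$, and it is homogeneous in both $(u_1,u_2)$ and $(w_1,w_2)$. Let $J'$ be its part of degree $2\delta-n-1$ in $u$ and degree $0$ in $w$. As a $K[x_0,\dots,x_d]$--module, $J'$ is generated by elements of $x$--degree at most $\beta(a_1,a_2,a_3)$.

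For a polynomial $g$ of this bidegree, let $v_j$ be its coefficient at $u_1^{\delta-1-j}u_2^{\delta-n+j}$. The only monomial of degree $2\delta-2$ in $u$ outside $\gen{a_1,a_2}$ is $(u_1u_2)^{\delta-1}$. Its coefficient in $ga_3$ is $\sum_{i,j}\varphi_{ij}v_jw_1^iw_2^{n-1-i}$. So $g\in J'$ iff $\varphi v=0$, and $g\mapsto v$ maps $J'$ onto $\Ker\varphi$.
\end{proof}

The syzygies of three polynomials form a module of rank two, and modules of rank two are the data from which triple covers are built \cite{Mi}.

\begin{prop}\label{prop:cubic}
Let $a_1,a_2,a_3$ be forms of degree $\delta\ge1$ in a polynomial ring $S$ in $s$ variables, with $a_1,a_2$ coprime. Then there is a hypersurface ring $A$ of type $(s+10,\,9\delta+3)$, with $r=3$, such that $\beta(a_1,a_2,a_3)\le(3\delta+1)\,\nu(A)$.
\end{prop}

\begin{proof}
Let $F=\sum_\alpha t_\alpha X^\alpha$ be the generic cubic form in $X_1,X_2,X_3$. In this proof, $R$ denotes the polynomial ring over $S$ in the ten variables $t_\alpha$. Put $\ell=\sum_ia_iX_i$, and
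\[
\mathcal X=V(\ell,F)\subseteq\mathbb P^2_R,\qquad B=H^0(\mathcal X,\cO_{\mathcal X}),\qquad Z=\Ker(a_1,a_2,a_3)\subseteq S^3 .
\]
Since $\ell$ and $F$ are coprime, the ideal sheaf $\mathcal I$ of $\mathcal X$ has the Koszul resolution $0\to\cO(-4)\to\cO(-1)\oplus\cO(-3)\to\mathcal I\to0$. So $H^0(\mathcal I)=0$, and $H^1(\mathcal I)$ is the kernel of multiplication by $\ell$ from $H^2(\cO(-4))=R^3$ to $H^2(\cO(-3))=R$. This gives an exact sequence
\begin{equation}\label{eq:B}
0\to R\to B\to Z\otimes_SR\to0 .
\end{equation}
It is bigraded by the degrees in the variables of $S$ and in the $t_\alpha$, where the $X_i$ have bidegree $(0,0)$. A syzygy in $Z$ with entries of degree $i$ has bidegree $(i+\delta,1)$.

We claim that $B$ is a normal domain. The outer terms of \eqref{eq:B} are reflexive, so $B$ is finite and torsion--free over $R$, and $B=\bigcap_PB_P$ over the primes $P$ of height one. Over $\Spec S\setminus V(a_1,a_2)$, the scheme $\mathcal X$ is a vector bundle of rank $9$ over the $\mathbb P^1$--bundle $V(\ell)$. There it is smooth and irreducible. No $P$ contains both $a_1$ and $a_2$. Hence $B_P$ is the ring of global sections of a regular integral scheme, and the claim follows.

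The generic fiber of $\mathcal X$ over $R$ is defined by the binary cubic
\[
F(-a_2X_2-a_3X_3,\,a_1X_2,\,a_1X_3)=g_0X_2^3+g_1X_2^2X_3+g_2X_2X_3^2+g_3X_3^3 .
\]
The $g_i$ have bidegree $(3\delta,1)$. As linear forms in the $t_\alpha$, they are independent over $\Quot(S)$, since every cubic on a line extends to the plane. So this is a generic binary cubic, and it is irreducible and separable. The element $y=g_0X_2/X_3$ generates $\Quot(B)$ over $\Quot(R)$ and is a root of
\[
f=y^3+g_1y^2+g_0g_2y+g_0^2g_3 .
\]
Thus $A=R[y]/\gen f$ has the stated type, and $\overline A=B$.

Put $\kappa=(3\delta+1)\nu(A)$. In the graded domain $B$, the element $y$ has total degree $3\delta+1$. If an element of $B$ is a quotient of polynomials of degree at most $\nu(A)$, its homogeneous components therefore have total degree at most $\kappa$. So $B$ is generated as a $K$--algebra by bihomogeneous elements of total degree at most $\kappa$. By \eqref{eq:B}, the part of $B$ of $t$--degree $0$ is $S$. Hence the generators of $t$--degree $1$ generate the part of $t$--degree $1$ as an $S$--module. This part maps onto $Z$, so $\beta(a_1,a_2,a_3)\le\kappa$.
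\end{proof}

Putting the results together, we get:

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, over every perfect field,
\[
\cN(d,n)\le\cS(d,n^C)+2n^2\qquad\text{and}\qquad\cS(d,n)\le9n\cdot\cN(d+15,\,27n).
\]
Consequently:
\begin{enumerate}
\item If $A$ is a hypersurface ring of type $(d,n)$, the ideal $\Delta\overline A$ of $A$ is generated as an $R$--module by polynomials of degree $(dn)^{O(\gamma^d)}$. In particular, $\cN(d,n)\le(dn)^{O(\gamma^d)}$.
\item If $d\ge19$ and $n\ge4^d$, then $\cN(d,n)\ge n^{3^{d/3-7}}$. This is already attained by domains with $r=3$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:system}, $\Delta\overline A$ is a projection of the kernel of a matrix $(\Psi\mid\Delta\cdot\mathrm{Id})$ whose size and degree are at most $n^C$. This gives the first inequality and, by Corollary \ref{cor:upper}, part (1).

The second inequality follows from Lemma \ref{lem:three} and Proposition \ref{prop:cubic}, after filling up the given matrix with zeros. For part (2), put $n'=\lfloor n/27\rfloor$ and $k=\lfloor(d-16)/3\rfloor\ge1$. Then $n'>4^k$ and $n'/3\ge n^{2/3}$. By Theorem \ref{thm:lower},
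\[
\cN(d,n)\ge\frac{\cS(d-15,n')}{9n'}\ge n^{2\cdot3^{k-1}-1}\ge n^{3^{k-1}}\ge n^{3^{d/3-7}}.\qedhere
\]
\end{proof}

\begin{rem}
Let $d\ge2$. If $f$ is homogeneous, then $(\Psi\mid\Delta\cdot\mathrm{Id})$ is a graded map. After deleting zero rows and shifting, it satisfies the hypothesis of Theorem \ref{thm:fib} with $\rho,\delta\le n^{O(1)}$. Its kernel is isomorphic to $\Delta\overline A$, so $\reg\overline A\le(dn)^{O(\gamma^d)}$. By Remark \ref{rem:model}, this applies to every standard graded domain of dimension $d$ and multiplicity $n$ over an infinite perfect field. For large $d$, it improves the bound $n^{2^{d-1}}$ of \cite{TrZ}.
\end{rem}

\section{Parallel Running Times}\label{sec:time}

Let $\kappa=(dn)^{C'\gamma^d}$, where the absolute constant $C'$ is so large that $\kappa$ bounds the degrees in Theorem \ref{thm:main}(1). The preceding sections yield Algorithm \ref{alg}, whose output has the same form as that of the algorithms in \cite{BDLPSS}.

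\begin{algorithm}[H]
\caption{Normalization via one linear system}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A hypersurface ring $A=R[y]/\gen f$ of type $(d,n)$.
\ENSURE An ideal $U\subseteq A$ and $\Delta\in R$ with $\overline A=\frac1\Delta U$.
\STATE compute the discriminant $\Delta$;
\IF{$\operatorname{char}K=0$}
\STATE compute $\partial$, $D$, and, in parallel, the elements $u_{il}$ of \eqref{eq:u};
\ELSE
\STATE compute, in parallel, the expansions \eqref{eq:frob};
\ENDIF
\STATE form the matrix $\Psi$ of Theorem \ref{thm:system};
\STATE find vectors spanning the $K$--space $\{v\in R^r\mid\deg v\le\kappa,\ \Psi v\equiv0\bmod\Delta\}$;
\RETURN $(U,\Delta)$, where $U$ is generated by the corresponding $\sum_iv_iy^i$;
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:NC}
Let $K$ be $\Q$ or a fixed finite field, and let $f$ be given densely, with coefficients of bit length at most $b$. Put $W=b\kappa^d$. Then Algorithm \ref{alg} can be carried out by uniform Boolean circuits of size $W^{O(1)}$ and depth
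\[
(\log W)^{O(1)}=(\gamma^d\log n+\log b)^{O(1)},
\]
with constants depending only on $K$. For fixed $d$, normalization thus belongs to {\rm NC}.
\end{thm}

\begin{proof}
The algorithm is correct by Theorems \ref{thm:system} and \ref{thm:main}. Over $K$, the following tasks have uniform circuits of polynomial size and polylogarithmic depth \cite{BCP,BGH,Mu}: iterated products and determinants of matrices over $K$ or $K[z]$, and the solution of linear systems over $K$, including the computation of kernels. All polynomials below have degree $\kappa^{O(1)}$, so the Kronecker substitution turns them into univariate polynomials of degree $W^{O(1)}$. It suffices to express the algorithm by a bounded number of rounds of such tasks.

The polynomial $\Delta$ and the coordinates of $\Delta/f_y$ are determinants. In characteristic zero, we find $c$ by testing all points of $\{0,\dots,m\}^d$ simultaneously. The polynomials $a$ with $\Delta\mid a\,\partial\Delta$ form the ideal $\gen D$. So $D$ is a non--zero solution of least degree, and we solve one linear system for each possible degree.

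The numerator in \eqref{eq:step} depends $K$--linearly on $a$, and all numerators that occur lie in a space of dimension $n^{O(d)}$. Hence each $u_{il}$ is obtained from a product of $h$ matrices of that size, all of which can be written down at once. The traces then require a bounded number of products and exact divisions, and an exact division is a linear system.

In characteristic $p$, we have $q\le2pn^3$, and $y^{iq}$ is read off from a power of the companion matrix of $f$. Finally, Step 7 is the linear system $\Psi v=\Delta v'$ in the $W^{O(1)}$ coefficients of $v$ and $v'$.
\end{proof}

\begin{rem}
The exponential dependence of the depth on $d$ cannot be avoided by algorithms which compute in $\Quot(A)$. Start from the constants and the variables, and perform $T$ parallel rounds of binary arithmetic operations. All results are quotients of polynomials of degree at most $2^T$. For $d\ge19$ and $n\ge4^d$, Theorem \ref{thm:main}(2) therefore forces $T\ge3^{d/3-7}\log_2n$ in the worst case. Similarly, no algorithm, modular or not, can list the coefficients of generators of $\overline A$ densely in time $n^{d^{O(1)}}$.
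\end{rem}

In conclusion, neither the number of strata nor the length of the Grauert--Remmert chain is an obstacle to parallel normalization. What remains is the cost of computing syzygies, and by Theorem \ref{thm:main} any further improvement of the exponents in Section \ref{sec:syz} carries over to normalization. Our results concern worst--case complexity. We have not implemented Algorithm \ref{alg} and make no claim about its speed in practice.

\begin{thebibliography}{BDLPSS}

\bibitem[BCP]{BCP} A.~Borodin, S.~Cook, N.~Pippenger, \emph{Parallel computation for well-endowed rings and space-bounded probabilistic machines}, Inform. and Control 58 (1983).

\bibitem[BDLP]{BDLP} J.~B\"ohm, W.~Decker, S.~Laplagne, G.~Pfister, \emph{Computing integral bases via localization and Hensel lifting}, arXiv:1505.05054.

\bibitem[BDLPSS]{BDLPSS} J.~B\"ohm, W.~Decker, S.~Laplagne, G.~Pfister, A.~Steenpa{\ss}, S.~Steidel, \emph{Parallel algorithms for normalization}, J. Symbolic Comput. 51 (2013); arXiv:1110.4299.

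\bibitem[BDS]{BDS} J.~B\"ohm, W.~Decker, M.~Schulze, \emph{Local analysis of Grauert--Remmert-type normalization algorithms}, arXiv:1309.4620.

\bibitem[BGH]{BGH} A.~Borodin, J.~von zur Gathen, J.~Hopcroft, \emph{Fast parallel matrix and GCD computations}, Inform. and Control 52 (1982).

\bibitem[Bu]{Bu} L.~Burch, \emph{A note on the homology of ideals generated by three elements in local rings}, Proc. Cambridge Philos. Soc. 64 (1968).

\bibitem[CFN]{CFN} M.~Chardin, A.~L.~Fall, U.~Nagel, \emph{Bounds for the Castelnuovo--Mumford regularity of modules}, Math. Z. 258 (2008).

\bibitem[Ch1]{Ch08} A.~L.~Chistov, \emph{Double-exponential lower bound for the degree of any system of generators of a polynomial prime ideal}, St. Petersburg Math. J. 20 (2009).

\bibitem[Ch2]{Ch10} A.~L.~Chistov, \emph{An overview of effective normalization of a nonsingular in codimension one projective algebraic variety}, J. Math. Sci. 168 (2010).

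\bibitem[Ch3]{Ch11} A.~L.~Chistov, \emph{Effective construction of a nonsingular in codimension one algebraic variety over a zero-characteristic ground field}, Zap. Nauchn. Sem. POMI 387 (2011).

\bibitem[CS]{CS} G.~Caviglia, E.~Sbarra, \emph{Characteristic-free bounds for the Castelnuovo--Mumford regularity}, Compos. Math. 141 (2005).

\bibitem[De]{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[DFGS]{DFGS} A.~Dickenstein, N.~Fitchas, M.~Giusti, C.~Sessa, \emph{The membership problem for unmixed polynomial ideals is solvable in single exponential time}, Discrete Appl. Math. 33 (1991).

\bibitem[dJ]{dJ} T.~de Jong, \emph{An algorithm for computing the integral closure}, J. Symbolic Comput. 26 (1998).

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

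\bibitem[GL]{GL} R.~G\'erard, A.~H.~M.~Levelt, \emph{Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires}, Ann. Inst. Fourier 23 (1973).

\bibitem[GLS]{GLS} G.-M.~Greuel, S.~Laplagne, F.~Seelisch, \emph{Normalization of rings}, J. Symbolic Comput. 45 (2010).

\bibitem[He]{He} G.~Hermann, \emph{Die Frage der endlich vielen Schritte in der Theorie der Polynomideale}, Math. Ann. 95 (1926).

\bibitem[La1]{La77} D.~Lazard, \emph{Alg\`ebre lin\'eaire sur $K[X_1,\dots,X_n]$ et \'elimination}, Bull. Soc. Math. France 105 (1977).

\bibitem[La2]{La92} D.~Lazard, \emph{A note on upper bounds for ideal-theoretic problems}, J. Symbolic Comput. 13 (1992).

\bibitem[LP]{LP} D.~A.~Leonard, R.~Pellikaan, \emph{Integral closures and weight functions over finite fields}, Finite Fields Appl. 9 (2003).

\bibitem[Mi]{Mi} R.~Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. 107 (1985).

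\bibitem[MM]{MM} E.~W.~Mayr, A.~R.~Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. 46 (1982).

\bibitem[Mu]{Mu} K.~Mulmuley, \emph{A fast parallel algorithm to compute the rank of a matrix over an arbitrary field}, Combinatorica 7 (1987).

\bibitem[PW]{PW} A.~Poteaux, M.~Weimann, \emph{Fast integral bases computation}, arXiv:2405.13577.

\bibitem[Sch]{Sch} P.~Schenzel, \emph{Dualisierende Komplexe in der lokalen Algebra und Buchsbaum-Ringe}, Lecture Notes in Math. 907, Springer, 1982.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Local Fields}, Springer, 1979.

\bibitem[SS]{SS} A.~K.~Singh, I.~Swanson, \emph{An algorithm for computing the integral closure}, Algebra Number Theory 3 (2009).

\bibitem[TaZ]{TaZ} S.-L.~Tan, D.-Q.~Zhang, \emph{The determination of integral closures and geometric applications}, arXiv:math/0310467.

\bibitem[TrZ]{TrZ} T.~N.~Trung, G.~Zhu, \emph{Regularity and stabilization of integral closures of powers of homogeneous ideals}, arXiv:2611.24686.

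\bibitem[Yap]{Yap} C.~K.~Yap, \emph{A new lower bound construction for commutative Thue systems with applications}, J. Symbolic Comput. 12 (1991).

\end{thebibliography}

\end{document}
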